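\documentclass[pra,onecolumn,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{{\cal N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof}\,: }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{A mode-independent lower bound on the Wehrl non-Gaussianity of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measure $\N$ of Ivan, Kumar and Simon is the amount by which the Wehrl entropy of a state falls short of that of its Gaussian partner. It vanishes only for Gaussian states. We make this statement quantitative, uniformly in the number of modes. Let $\eps$ be the infidelity of the state with the nearest pure Gaussian state, and let $L$ be the largest variance of its $Q$ function in vacuum units. We prove that $\N\ge c_r(\eps/L)^{2r}$ for states of rank $r\ge2$, and that $\N\ge c_1\eps/L$ for pure states, with constants that depend on the rank alone. Each bound is attained up to its constant. Without a restriction on the rank, no mode-independent bound holds even for the distance to the set of all Gaussian states. We also construct an additive variant of $\N$ which is invariant under all Gaussian unitaries and obeys the same bounds without the factor $L$. Finally, we show that no continuous faithful measure can combine this invariance with the full shape criterion.
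\end{abstract}
\maketitle

\section{Introduction}

Gaussian states are the most accessible states of a continuous variable system, but tasks such as entanglement distillation cannot be performed with Gaussian states and operations alone. This has led to several measures of non-Gaussianity\,\cite{genoni10}. Genoni, Paris and Banaszek compare a state $\rho$ with its Gaussian partner $\rho_G$, the Gaussian state with the same first and second moments. They use either the Hilbert--Schmidt distance or the quantum relative entropy\,\cite{genoni07,genoni08}. Park {\em et al.} use the statistics of a single, optimally chosen quadrature\,\cite{park}.

Ivan, Kumar and Simon\,\cite{iks} work with the function $Q_\rho(\alpha)=\langle\alpha|\rho|\alpha\rangle$, the outcome density of heterodyne detection, and with its entropy, the Wehrl entropy $H_W$\,\cite{wehrl}. Their measure is
\begin{equation}
\N(\rho)=H_W(\rho_G)-H_W(\rho).
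\end{equation}
They proved that it is additive and that it is faithful, meaning that it vanishes exactly on Gaussian states. They also proved that it meets their {\em shape criterion}: it is unchanged by displacements, by passive linear systems, and by uniform dilation of the $Q$ function.

Faithfulness says nothing about a state for which $\N$ is small but not zero. Three difficulties stand in the way of a quantitative statement. First, recovering a state from its $Q$ function is an unstable problem. The recent $L^2$ stability theorem of Bertolini {\em et al.}\,\cite{bertolini} covers pure states near certain pure reference states. Second, the reference state $\rho_G$ is mixed whenever $\rho$ is non-Gaussian, and it may be squeezed. Third, the number $n$ of modes may be large, and the non-Gaussianity may be spread thinly over all of them.

The aim of this paper is to find how small $\N$ can be for a state of given rank. The only Gaussian states of finite rank are pure, so we measure the departure from Gaussianity by
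\begin{equation}
\eps(\rho)=1-\sup_g\,\langle g|\rho|g\rangle,
\end{equation}
where $g$ runs over the pure Gaussian states. Let $L(\rho)$ be the largest variance of $Q_\rho$ in any phase space direction, in units where the vacuum has $L=1$. This quantity is intensive: for a product state it is the largest of the values for the factors. Our main result is that every state of rank at most $r$ satisfies
\begin{equation}
\N(\rho)\ \ge\ c_r\left(\frac{\eps(\rho)}{L(\rho)}\right)^{a_r},
\qquad a_1=1,\qquad a_r=2r\quad(r\ge2).
\label{main}
\end{equation}
{\em The constant $c_r>0$ depends neither on the number of modes nor on the energy, and for every $r$ the bound is attained up to a constant factor.} Our constants are not optimised.

The paper is organised as follows. Section II fixes notation and expresses the problem through entire functions. Sections III to V prepare the proof with an estimate on one complex line, a Brownian construction which selects such lines in $\C^n$, and a spectral gap. In Section VI we prove (\ref{main}), remove the factor $L$ by modifying the measure, and examine the conflict between squeezing and the shape criterion. Section VII gives the examples which establish optimality. Section VIII compares the results with earlier work, and Section IX contains some final remarks.

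\section{The $Q$ function relative to a Gaussian state}

We write $d\alpha=\pi^{-n}d^{2n}\alpha$ and normalise $Q$ functions and Wigner functions with respect to this measure. Covariances refer to the real coordinates $x=\sqrt2\,(\mathrm{Re}\,\alpha,\mathrm{Im}\,\alpha)$. If $\rho$ has covariance matrix $V$, equal to $\frac12$ for the vacuum, then $Q_\rho$ has covariance matrix $\Sigma=V+\frac12$, and $L(\rho)=\|\Sigma\|\ge1$. Second moments are assumed finite whenever $\N$ or $L$ appears. The letter $C$ denotes an absolute constant and $C_r$ a constant depending only on $r$. Their values may change from line to line.

Let $\tau$ be a Gaussian state. Since $\log Q_\tau$ is a quadratic polynomial, the Kullback--Leibler divergence satisfies $D(Q_\rho\|Q_\tau)=\N(\rho)+D(Q_{\rho_G}\|Q_\tau)$. Define the Hellinger distance by
\begin{equation}
d(\rho,\tau)^2=\int\big(\sqrt{Q_\rho}-\sqrt{Q_\tau}\,\big)^2d\alpha .
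\end{equation}
The divergence lies between the squared Hellinger distance and the $\chi^2$ divergence. Hence
\begin{equation}
d(\rho,\rho_G)^2\ \le\ \N(\rho)\ \le\ \int\frac{(Q_\rho-Q_\tau)^2}{Q_\tau}\,d\alpha .
\label{sandwich}
\end{equation}
From here to the end of Section V we fix an arbitrary Gaussian state $\tau$. The symbols $V$, $\Sigma$ and $L$ refer to $\tau$, and $d=d(\rho,\tau)$.

\begin{lemma}\label{form}
One has $Q_\tau(\alpha)=|q(\alpha)|^2\exp(-|\alpha|^2+2\alpha^\dagger\Lambda\alpha)$, where $q$ is the exponential of a holomorphic polynomial of degree at most two, and $\Lambda$ is a Hermitian matrix with $0\le\Lambda<\frac12$.
\end{lemma}

\pf Every real quadratic polynomial is a Hermitian form plus the real part of a holomorphic polynomial. This gives the representation. The function $e^{|\alpha|^2}Q_\tau$ is a sum of squared moduli of entire functions, so its logarithm is plurisubharmonic, and $\Lambda\ge0$. The quadratic part of $-\log Q_\tau$ is positive definite. The mean of its values at $\alpha$ and $i\alpha$ is $\alpha^\dagger(1-2\Lambda)\alpha$, so $\Lambda<\frac12$. \done

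We choose orthonormal coordinates in which $\Lambda$ is diagonal, with entries $\lambda=\lambda_1\ge\dots\ge\lambda_n$. Let $\rho=\sum_{k=1}^r|\psi_k\rangle\langle\psi_k|$, with unnormalised vectors $\psi_k$. The functions $F_k(\alpha)=e^{|\alpha|^2/2}\langle\psi_k|\alpha\rangle/q(\alpha)$ form an entire map $F:\C^n\to\C^r$, and the ratio $h=Q_\rho/Q_\tau$ equals $|F|^2e^{-2\alpha^\dagger\Lambda\alpha}$. Around any point $w\in\C^n$ we therefore have
\begin{equation}
h_w(z):=h\big(w+z/\sqrt2\,\big)=|F_w(z)|^2e^{-z^\dagger\Lambda z},
\qquad
F_w(z)=F\big(w+z/\sqrt2\,\big)\,e^{-w^\dagger\Lambda w-\sqrt2\,w^\dagger\Lambda z},
\label{local}
\end{equation}
and $F_w$ is entire in $z$.

The Wigner function $W_\tau$ is a probability density, and $Q_\tau$ is its convolution with the Wigner function of the vacuum. Let $w$ have density $W_\tau$. Let $(B_t)_{0\le t\le1}$ be an independent Brownian motion in $\C^n$ whose components satisfy $\E|B^l_t|^2=t$. Then
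\begin{equation}
\alpha=w+B_1/\sqrt2\ \ \text{has density }Q_\tau,
\qquad
d^2=\E\big(\sqrt{h_w(B_1)}-1\big)^2 .
\label{sample}
\end{equation}

\section{Estimates on a complex line}

On a complex line, $\sqrt h$ has the form $|G(\zeta)|e^{-\kappa|\zeta|^2/2}$ with $G$ entire. Accordingly, let $G(\zeta)=\sum_kb_k\zeta^k$ be entire with values in $\C^r$, and let $0\le\kappa\le\frac12$. For an integer $m\ge1$ put
\begin{equation}
\eta_m=\int_{|\zeta|\le m+2}\Big|\,|G(\zeta)|\,e^{-\kappa|\zeta|^2/2}-1\Big|\,d^2\zeta .
\end{equation}
The next lemma recovers the inner products of the first Taylor coefficients. Its error term is linear in $\eta_m$, which is needed for the sharp exponent in (\ref{main}).

\begin{lemma}\label{gram}
There is a constant $A_m\ge1$, depending only on $m$, such that $\eta_m\le1$ implies
\begin{equation}
\Big|\,b_j^\dagger b_k-\delta_{jk}\frac{\kappa^k}{k!}\Big|\le A_m\,(\eta_m+\kappa^{m+1}),\qquad 0\le j,k\le m .
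\end{equation}
\end{lemma}

\pf The function $|G|$ is subharmonic, and its integral over $|\zeta|\le m+2$ is at most $C_m$. Hence $|G|\le C_m$ on the smaller disc $|\zeta|^2\le m+2$. On that disc $\phi=|G|^2-e^{\kappa|\zeta|^2}$ therefore has $L^1$ norm at most $C_m\eta_m$. Its angular Fourier coefficients on the circle $|\zeta|^2=s$ are
\begin{equation}
\phi_p(s)=s^{p/2}\sum_{j\ge0}\Big(b_j^\dagger b_{j+p}-\delta_{p0}\frac{\kappa^j}{j!}\Big)s^j,\qquad p\ge0,
\label{fourier}
\end{equation}
and they satisfy $\int_0^{m+2}|\phi_p|\,ds\le C_m\eta_m$.

Let $\Delta$ be the forward difference in $s$ with unit step. For $s\ge0$, the quantity $\Delta^{m+1}s^j$ vanishes if $j\le m$ and is at least $1$ if $j>m$. Also $\Delta^{m+1}e^{\kappa s}=(e^\kappa-1)^{m+1}e^{\kappa s}$. Integrating $\Delta^{m+1}\phi_0$ over $0\le s\le1$ thus gives
\begin{equation}
\sum_{j>m}|b_j|^2\le C_m(\eta_m+\kappa^{m+1}).
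\label{tail}
\end{equation}
By the Cauchy--Schwarz inequality, the sum of the terms with $j>m$ in (\ref{fourier}) obeys a bound of the same form for $0\le s\le1$. So does the $L^1[0,1]$ norm of the remaining part, which is $s^{p/2}$ times a polynomial of degree at most $m$. For each $p\le m$ this norm is equivalent to the largest modulus of a coefficient of the polynomial. The claim follows. \done

\begin{lemma}\label{line}
Whatever the size of $\eta_1$ and $\eta_r$,
\begin{align}
|G'(0)|&\le C\Big(\theta+\frac{\eta_1+\kappa}{\theta}\Big)&&\text{for all }0<\theta\le1,\label{lineA}\\
|G'(0)|&\le C(\eta_1+\kappa)&&\text{if }r=1,\label{lineB}\\
\kappa^r&\le C_r\,\eta_r .\label{lineC}
\end{align}
\end{lemma}

\pf Cauchy's formula gives $|b_1|\le C(1+\eta_1)$. This proves (\ref{lineA}) and (\ref{lineB}) if $\eta_1+\kappa\ge1/(2A_1)$. Otherwise, Lemma \ref{gram} with $m=1$ gives
\[
|b_1|^2\le C(\eta_1+\kappa),\qquad |b_0^\dagger b_1|\le C(\eta_1+\kappa),\qquad |b_0|^2\ge\tfrac12 .
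\]
The first inequality implies (\ref{lineA}). The other two imply (\ref{lineB}) when the coefficients are scalars.

For (\ref{lineC}), suppose first that $\kappa\le\kappa_r:=1/[2(r+1)!\,A_r]$. We may assume $\eta_r\le1$. The $r+1$ vectors $b_0,\dots,b_r$ lie in $\C^r$, so their Gram matrix is singular. The matrix $\mathrm{diag}(\kappa^k/k!)_{0\le k\le r}$ has least eigenvalue $\kappa^r/r!$. Lemma \ref{gram} therefore gives
\[
\kappa^r\le(r+1)!\,A_r(\eta_r+\kappa^{r+1})\le(r+1)!\,A_r\eta_r+\tfrac12\kappa^r .
\]
For general $\kappa$, apply this result to $G(\sqrt{\kappa_r}\,\zeta)$. This replaces $\kappa$ by $\kappa_r\kappa$ and multiplies $\eta_r$ by at most $1/\kappa_r$. \done

As a first application, the $Q$ function of a state of low rank can be close to $Q_\tau$ only if $\Lambda$ is small.

\begin{lemma}\label{curv}
If $\rho$ has rank at most $r$, then $\lambda^r\le C_r\,d$.
\end{lemma}

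\pf In (\ref{sample}), condition on $w$ and on all components of $B_1$ except the first, which we call $\zeta$. By (\ref{local}), inequality (\ref{lineC}) applies to the resulting line with $\kappa=\lambda$. The density of $\zeta$ is at least $e^{-(r+2)^2}/\pi$ on the disc $|\zeta|\le r+2$. Averaging over the lines gives $\lambda^r\le C_r\E|\sqrt{h_w(B_1)}-1|\le C_rd$. \done

\section{Brownian motion in phase space}

Applying Lemma \ref{line} to each coordinate axis would introduce a dependence on $n$. We use instead random lines whose directions are built from the gradient of the wave function along a Brownian path. The use of adapted drifts together with Girsanov's theorem is familiar from entropy inequalities\,\cite{follmer,lehec}, and stochastic methods were applied to holomorphic functions in Gaussian space by Klartag\,\cite{klartag}. The stochastic calculus needed below can be found in Ref.\,\cite{revuz}.

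Define the positive operator
\begin{equation}
K=e^{-\tr\Lambda}\int\frac{W_\tau(w)}{Q_\tau(w)}\,|w\rangle\langle w|\,dw .
\label{K}
\end{equation}
Because $V^{-1}>\Sigma^{-1}$, the weight $W_\tau/Q_\tau$ is an integrable Gaussian. Thus $K$ is a positive multiple of a Gaussian density operator. We shall express $\Tr\rho(1-K)$ as the variance of a martingale and then bound it in terms of $d$.

Assume for now that each $\psi_k$ is a finite combination of Fock states. Fix $w$. Let $\psi$ be one of the $\psi_k$, let $f$ be the corresponding component of $F_w$, and put
\begin{equation}
\Phi_t=\exp\Big(-\int_0^tB_s^\dagger\Lambda\,dB_s-\tfrac12\tr\Lambda\Big),\qquad
M_t=f(B_t)\Phi_t,\qquad
v^l_t=(\partial_lf)(B_t)\Phi_t-\lambda_l\overline{B^l_t}\,M_t .
\end{equation}

\begin{lemma}\label{mart}
For fixed $w$, $M$ is a square integrable martingale, $dM_t=\sum_lv^l_t\,dB^l_t$, and
\begin{equation}
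\E\,[\,v^l_1\,|\,{\cal F}_t\,]=e^{-\lambda_l(1-t)}\,v^l_t,
\label{vmart}
\end{equation}
where ${\cal F}_t$ is the Brownian filtration. Further, $|M_1|^2=(Q_\psi/Q_\tau)(w+B_1/\sqrt2)$. On averaging over $w$ as well,
\begin{equation}
\E|M_1-M_0|^2=\langle\psi|1-K|\psi\rangle .
\label{variance}
\end{equation}
In particular $K\le1$.
\end{lemma}

\pf The It\^o rules are $dB^l\,dB^j=0$ and $d\overline{B^l}\,dB^j=\delta_{lj}\,dt$. The first gives the formula for $dM_t$. It also shows that $(\partial_lf)(B_t)\Phi_t$ has no drift. By the second, $\overline{B^l}M$ has drift $v^l\,dt$. Hence $v^l$ has drift $-\lambda_lv^l\,dt$, and $e^{\lambda_lt}v^l_t$ is a local martingale. The second rule also gives
\begin{equation}
|\Phi_t|^2=\exp\big(-B_t^\dagger\Lambda B_t-(1-t)\,\tr\Lambda\big).
\label{Phi}
\end{equation}

The squared modulus of each stochastic integrand above is bounded by a polynomial times $e^{-|\alpha|^2}/Q_\tau(\alpha)$, evaluated at $\alpha=w+B_t/\sqrt2$. Since $\Sigma>\frac12$, this is $O(e^{|\alpha|^2})$, and hence $O(e^{3|B_t|^2/5})$ for fixed $w$. Its expectation is bounded for $t\le1$. So all the local martingales are square integrable martingales, and (\ref{vmart}) follows.

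Equations (\ref{local}) and (\ref{Phi}) give the stated value of $|M_1|^2$, and also $|M_0|^2=e^{-\tr\Lambda}Q_\psi(w)/Q_\tau(w)$. Their full expectations are $\langle\psi|\psi\rangle$ and $\langle\psi|K|\psi\rangle$. This proves (\ref{variance}), and $K\le1$ follows by density. \done

\begin{lemma}\label{key}
For a pure state, $\Tr\rho(1-K)\le Cd^2$. For a state of rank at most $r$, $\Tr\rho(1-K)\le C_r\,d^{1/r}$.
\end{lemma}

\pf Both sides are continuous in trace norm, so we may keep the assumption on the $\psi_k$. Fix $w$ and $\psi=\psi_k$, and let $\sigma^2=\E\int_0^1|v_t|^2dt=\E|M_1-M_0|^2$. For $0<\theta\le1$ define
\begin{equation}
\Psi=|\sqrt{h_w}-1|+\lambda\quad\text{if }r=1,\qquad
\Psi=\theta+\frac{|\sqrt{h_w}-1|+\lambda}{\theta}\quad\text{if }r\ge2 .
\end{equation}
We shall prove that
\begin{equation}
\sigma^2\le C\,\E\,\Psi(B_1)^2 .
\label{goal}
\end{equation}

{\em Step 1: the directions.} Let
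\[
R_t=\max\Big\{\sup_{s\le t}|M_s-M_0|,\ \Big(\int_0^t|v_s|^2ds\Big)^{1/2}\Big\}.
\]
This process is continuous and nondecreasing, and $\E R_1^2\le5\sigma^2$ by Doob's inequality. For $j\in\mathbb Z$, let $T_j$ be the first time at which $R_t$ reaches $2^j$, with $T_j=1$ if it never does. Fix $j$ and put
\[
u_t=2^{-j-1}\,\overline{v_t}\ {\bf 1}_{\{T_j<t\le T_{j+1}\}},\qquad Y=\int_0^1u_t\,dt .
\]
By the definition of the stopping times,
\begin{equation}
|Y|^2\le\int_0^1|u_t|^2dt\le1,\qquad
\Big|\int_0^1u_t^\dagger\,dB_t\Big|=2^{-j-1}|M_{T_{j+1}}-M_{T_j}|\le2 .
\label{bounded}
\end{equation}
The vector $Y$ vanishes outside the event $E_j=\{T_j<1\}$. From (\ref{vmart}) and $\lambda_l<\frac12$ we obtain
\begin{equation}
\E\sum_lY^lv^l_1
=2^{-j-1}\,\E\int_{T_j}^{T_{j+1}}\sum_le^{-\lambda_l(1-t)}|v^l_t|^2dt
\ \ge\ 2^{-j-2}\,\E\int_{T_j}^{T_{j+1}}|v_t|^2dt .
\label{lower}
\end{equation}

{\em Step 2: the line through $B_1$ in the direction $Y$.} For each path, consider the entire $\C^r$-valued function
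\[
G(\zeta)=F_w(B_1+\zeta Y)\,e^{-\zeta B_1^\dagger\Lambda Y}\,\Phi_1 .
\]
Put $\kappa=Y^\dagger\Lambda Y\le\lambda$. By (\ref{local}) and (\ref{Phi}), $|G(\zeta)|^2e^{-\kappa|\zeta|^2}=h_w(B_1+\zeta Y)$. The $k$th component of $G'(0)$ is $\sum_lY^lv^l_1$. Hence (\ref{lineA}) and (\ref{lineB}) give
\begin{equation}
\Big|\sum_lY^lv^l_1\Big|\le C\int_{|\zeta|\le3}\Psi(B_1+\zeta Y)\,d^2\zeta .
\label{upper}
\end{equation}

{\em Step 3: removal of the shift.} For fixed $|\zeta|\le3$ let
\[
Z=\exp\Big(-2\,\mathrm{Re}\Big[\bar\zeta\int_0^1u_t^\dagger\,dB_t\Big]-|\zeta|^2\int_0^1|u_t|^2dt\Big).
\]
By Girsanov's theorem, $B_t+\zeta\int_0^tu_s\,ds$ is an $({\cal F}_t)$-Brownian motion under the probability measure with density $Z$. Neither the path nor the measure is altered up to time $T_j$. The strong Markov property at $T_j$ therefore gives $\E[{\bf 1}_{E_j}Z\,\Psi(B_1+\zeta Y)]=\E[{\bf 1}_{E_j}\Psi(B_1)]$. By (\ref{bounded}) we have $Z\ge e^{-21}$, so
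\begin{equation}
\E\,[{\bf 1}_{E_j}\Psi(B_1+\zeta Y)]\le e^{21}\,\E\,[{\bf 1}_{E_j}\Psi(B_1)] .
\label{shift}
\end{equation}

{\em Step 4: summation.} Combining (\ref{lower}), (\ref{upper}) and (\ref{shift}), we find
\[
\E\int_{T_j}^{T_{j+1}}|v_t|^2dt\le C\,2^j\,\E\,[{\bf 1}_{E_j}\Psi(B_1)] .
\]
The left sides sum over $j\in\mathbb Z$ to $\sigma^2$. On $E_j$ we have $2^j\le R_1$, so $\sum_j2^j{\bf 1}_{E_j}\le2R_1$. Thus
\[
\sigma^2\le C\,\E[R_1\Psi(B_1)]\le C\sigma\,\big(\E\Psi(B_1)^2\big)^{1/2}.
\]
Since $\sigma$ is finite, this is (\ref{goal}).

Now average (\ref{goal}) over $w$, using (\ref{sample}) and (\ref{variance}). For $r=1$ the result is $\Tr\rho(1-K)\le C(d+\lambda)^2$. For $r\ge2$ note that $d+\lambda<2$, and take $\theta^2=(d+\lambda)/2$, or let $\theta\to0$ if $d+\lambda=0$. This gives $\langle\psi_k|1-K|\psi_k\rangle\le C(d+\lambda)$ for each $k$, and so $\Tr\rho(1-K)\le Cr(d+\lambda)$. In both cases Lemma \ref{curv} completes the proof. \done

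\section{A spectral gap}

By Williamson's theorem\,\cite{williamson}, a Gaussian unitary brings $K$ to a multiple of a product of thermal states. The largest eigenvalue of $K$ therefore has a normalised eigenvector $g_\tau$ which is a pure Gaussian state. It depends only on $\tau$. We now show that the other eigenvalues stay away from $1$.

\begin{lemma}\label{gap}
$\displaystyle 1-K\ \ge\ \frac1{18L}\,\big(1-|g_\tau\rangle\langle g_\tau|\big)$.
\end{lemma}

\pf The vectors $w$ and $\alpha$ in (\ref{sample}) are jointly Gaussian. Along the principal axes of $V$ they split into independent pairs of real variables. The squared correlation coefficients of these pairs are the eigenvalues of $V\Sigma^{-1}$, the largest of which is $1-1/(2L)$. Expansion in Hermite polynomials gives Gebelein's inequality\,\cite{gebelein},
\[
\Var\big(\E[\varphi(\alpha)|w]\big)\le\Big(1-\frac1{2L}\Big)\Var\,\varphi(\alpha),
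\]
for every square integrable $\varphi$. Equivalently, $\Var\,\varphi(\alpha)\le2L\;\E\,\Var(\varphi(\alpha)|w)$.

Take $\varphi=\sqrt{Q_\psi/Q_\tau}$, where $\psi$ is a unit vector with a finite Fock expansion. In the notation of Lemma \ref{mart}, $\varphi(\alpha)=|M_1|$, while $M_0$ depends only on $w$. So the mean conditional variance is at most $\E(|M_1|-|M_0|)^2\le\langle\psi|1-K|\psi\rangle$. Since $\E\varphi^2=1$, we obtain
\begin{equation}
1-\Big(\int\sqrt{Q_\psi Q_\tau}\,d\alpha\Big)^2\le2L\,\langle\psi|1-K|\psi\rangle .
\label{poincare}
\end{equation}
By continuity this holds for all unit vectors.

Let $g'\perp g_\tau$ be a unit eigenvector for the second largest eigenvalue $k'$ of $K$. Choose $\psi$ uniformly at random on the unit sphere of the span of $g_\tau$ and $g'$. For each $\alpha$, the number $Q_\psi(\alpha)$ is then uniformly distributed between $0$ and $Q_{g_\tau}(\alpha)+Q_{g'}(\alpha)$. The mean of $\int\sqrt{Q_\psi Q_\tau}\,d\alpha$ is therefore
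\[
\frac23\int\sqrt{(Q_{g_\tau}+Q_{g'})\,Q_\tau}\;d\alpha\ \le\ \frac{2\sqrt2}3 .
\]
Thus for some $\psi$ in this span the left side of (\ref{poincare}) is at least $\frac19$. The right side is at most $2L(1-k')$. Hence $1-k'\ge1/(18L)$, and together with $K\le1$ this proves the lemma. \done

\section{A lower bound on the non-Gaussianity}

We can now prove the main result. It holds for every Gaussian reference state, and not only for the Gaussian partner.

\begin{theorem}\label{thm1}
Let $a_1=1$ and $a_r=2r$ for $r\ge2$. For every $r\ge1$ there is a constant $c_r>0$ with the following property. For every $n$, every $n$-mode state $\rho$ of rank at most $r$, and every $n$-mode Gaussian state $\tau$,
\begin{equation}
d(\rho,\tau)^2\ \ge\ c_r\left(\frac{1-\langle g_\tau|\rho|g_\tau\rangle}{L(\tau)}\right)^{a_r}.
\label{hell}
\end{equation}
In particular, if $\rho$ has finite second moments, then $\N(\rho)\ge c_r\,[\eps(\rho)/L(\rho)]^{a_r}$.
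\end{theorem}

\pf Lemma \ref{gap} gives $1-\langle g_\tau|\rho|g_\tau\rangle\le18L(\tau)\,\Tr\rho(1-K)$. Lemma \ref{key} gives $\Tr\rho(1-K)\le C_r\,d^{2/a_r}$. These two inequalities prove (\ref{hell}). For the last statement take $\tau=\rho_G$ and use (\ref{sandwich}). \done

\noindent{\em Remark}\,: The theorem identifies the nearby Gaussian state. For $\tau=\rho_G$ it is the leading eigenvector of (\ref{K}), which is determined by the first and second moments of $\rho$.

\subsection{A measure invariant under squeezing}

The factor $L$ reflects the fact that $\N$ changes under squeezing\,\cite{genoni10}. This dependence can be removed. Call a state {\em balanced} if its covariance matrix commutes with the symplectic form $\Omega$. By Williamson's theorem, for every $\rho$ there is a Gaussian unitary $U$ such that $U\rho U^\dagger$ is balanced. We define
\begin{equation}
\N_*(\rho)=\N(U\rho\,U^\dagger).
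\end{equation}
This measure has the following properties.

\medskip
(i) $\N_*$ does not depend on the choice of $U$. It is therefore invariant under all Gaussian unitaries.

\pf Suppose that $V_1$ and $V_2=SV_1S^T$ both commute with $\Omega$, where $S$ is symplectic. From $S^T\Omega=\Omega S^{-1}$ we get $V_2\Omega=SV_1\Omega S^{-1}$. Squaring gives $V_2^2=(SV_1S^{-1})^2$. A square root with positive spectrum is unique, so $V_2=SV_1S^{-1}$, and hence $S^T=S^{-1}$. Two choices of $U$ thus differ by a passive transformation and a displacement. Both leave $\N$ unchanged\,\cite{iks}. \done

(ii) $\N_*$ vanishes exactly on Gaussian states and is additive on tensor products.

\pf Both statements hold for $\N$\,\cite{iks}, and a product of balanced states is balanced. \done

(iii) On balanced states $\N_*$ equals $\N$ and meets the shape criterion. This class contains the Fock states, photon-added thermal states and phase-averaged coherent states of Ref.\,\cite{iks}.

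\pf Displacements and passive transformations preserve the class. So does dilation of $Q$, which multiplies $\Sigma$ by a scalar. The three families have $V$ proportional to the identity. \done

(iv) There are constants $c_r'>0$, depending only on $r$, such that every state of rank at most $r$ satisfies
\begin{equation}
\N_*(\rho)\ \ge\ c_r'\;\eps(\rho)^{a_r}.
\end{equation}

\pf The rank and $\eps$ are invariant under Gaussian unitaries, so we may take $\rho$ balanced. If $L\le2$, apply Theorem \ref{thm1}. Suppose $L>2$. A passive transformation turns $\rho_G$ into a displaced product of thermal states, for which $2\lambda=1-1/L$. Thus $\lambda>\frac14$, and Lemma \ref{curv} bounds $d(\rho,\rho_G)$ below by a positive constant depending only on $r$. Since $\eps\le1$, the claim follows from (\ref{sandwich}). \done

\subsection{Squeezing and the shape criterion}

Property (iii) gives the shape criterion only on balanced states. The next theorem shows that some such restriction is unavoidable. Let ${\cal L}_\mu$ denote pure loss with transmissivity $\mu$ in every mode.

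\begin{theorem}\label{thm2}
Let ${\cal M}$ be any function on $n$-mode states with finite second moments which meets the shape criterion and is invariant under all Gaussian unitaries. Then ${\cal M}({\cal L}_\mu\rho)={\cal M}(\rho)$ for all $\rho$ and all $0<\mu\le1$. If ${\cal M}$ is also continuous at the vacuum, under convergence in trace norm together with convergence of the energy, then ${\cal M}$ is constant.
\end{theorem}

\pf Let $(\gamma,\Gamma)$ denote the channel which acts on Wigner functions by the dilation $x\to\sqrt\gamma\,x$, followed by convolution with a centred Gaussian of covariance $\Gamma$. Applying $(\gamma_1,\Gamma_1)$ and then $(\gamma_2,\Gamma_2)$ gives $(\gamma_1\gamma_2,\gamma_2\Gamma_1+\Gamma_2)$.

Dilation of the $Q$ function by $\sqrt\gamma\ge1$ is the quantum-limited amplifier $(\gamma,\frac{\gamma-1}2)$\,\cite{caves}. Conjugating it by a squeezer in every mode gives $(\gamma,\frac{\gamma-1}2J)$, where $J=\mathrm{diag}(s,s^{-1})$ in each mode and $s>0$ is arbitrary. All these channels preserve ${\cal M}$. Hence so does the composition of $(\frac32,\frac14J)$ followed by $(2,\frac12J^{-1})$, which is $\big(3,\frac12(s+s^{-1})\big)$.

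On the other hand, ${\cal L}_\mu=(\mu,\frac{1-\mu}2)$ followed by the amplifier of gain $3/\mu$ is $(3,\frac3\mu-2)$. Since $\frac3\mu-2\ge1$, we can choose $s$ so that the two composite channels coincide. Their common output has the same value of ${\cal M}$ as $\rho$, and also the same value as ${\cal L}_\mu\rho$. The last statement follows on letting $\mu\to0$. \done

A measure which never increases under Gaussian channels is invariant under Gaussian unitaries. Thus no faithful measure of that kind which is continuous at the vacuum can meet the shape criterion.

\section{Examples}

The first two families below show that Theorem \ref{thm1} is optimal already for one mode. For every $r$ and every $L_0\ge1$, they contain states of rank $r$ with $L_0\le L\le4L_0$ and arbitrarily small $\eps>0$ for which
\begin{equation}
\N\le C_r\,(\eps/L)^{a_r}.
\label{sharp}
\end{equation}
The third family shows that the rank must enter the bound.

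Let $\hat S=\exp[\xi(\hat a^{\dagger2}-\hat a^2)/2]$, with $\tanh\xi=1-1/L_0$. The squeezed vacuum $\hat S|0\rangle$ has $\Sigma=\mathrm{diag}(L_0,s^2)$, where $\frac12<s^2\le1$.

\subsection{Mixtures of displaced squeezed states}

Let $r\ge2$, and let $X$ be a standard real normal variable. Let $U$ take the $r$ values $u_i$ with probabilities $p_i$ given by the Gauss--Hermite quadrature rule, so that $\E U^k=\E X^k$ for $k<2r$. This way of imitating a Gaussian was used for classical channels by Wu and Verd\'u\,\cite{wu}. For $0<t\le1/(2\sqrt{L_0})$, consider the mixture of momentum displacements
\begin{equation}
\rho=\sum_{i=1}^rp_i\;e^{istu_i\hat q}\,\hat S|0\rangle\langle0|\hat S^\dagger\,e^{-istu_i\hat q}.
\end{equation}
Its $Q$ function is a Gaussian in position times the density of $s(X+tU)$ in momentum, with $X$ and $U$ independent. In particular $L_0\le L(\rho)\le\frac54L_0$.

Let $f_0$, $f_1$ and $f_2$ be the densities of $X$, $X+tU$ and $\sqrt{1+t^2}\,X$. Then $f_2\ge f_0/\sqrt{1+t^2}$. Using (\ref{sandwich}) and expanding $f_1/f_0$ and $f_2/f_0$ in Hermite polynomials, we get
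\begin{equation}
\N(\rho)\le\sqrt{1+t^2}\int\frac{(f_1-f_2)^2}{f_0}
=\sqrt{1+t^2}\sum_{k\ge2r}\frac{t^{2k}}{k!}\big(\E U^k-\E X^k\big)^2\le C_r\,t^{4r}.
\end{equation}
The last step uses $t\le\frac12$, the bound $(\E X^k)^2\le k!$, and the boundedness of $U$.

The purity of the state is
\[
\Tr\rho^2=\sum_{i,j}p_ip_j\exp\big[-s^2t^2(L_0-\tfrac12)(u_i-u_j)^2\big].
\]
Since $s^2(L_0-\frac12)\ge L_0/4$ and $t^2L_0\le\frac14$, it follows that $\eps\ge1-\sqrt{\Tr\rho^2}\ge t^2L_0/C_r$. This proves (\ref{sharp}) for $r\ge2$. Clearly $\eps\to0$ as $t\to0$.

\subsection{Squeezed superpositions of Fock states}

For $r=1$ take
\begin{equation}
|\psi\rangle=\hat S\,\frac{|0\rangle+ib|3\rangle}{\sqrt{1+b^2}},\qquad 0<b\le L_0^{-1/2}.
\end{equation}
Its covariance matrix is that of $\hat S|0\rangle$ multiplied by $1+6b^2/(1+b^2)$, so $L_0\le L\le4L_0$.

Let $\tau$ be the squeezed vacuum, and put $t=\tanh\xi$ and $y=\alpha/\cosh\xi$. Under $Q_\tau$ the variable $y$ is a centred Gaussian with $\E|y|^2=1$ and $\E y^2=t$. The ratio of the $Q$ functions is
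\[
h=\frac{|1-ibP|^2}{1+b^2},\qquad P=\frac{y^3-3ty}{\sqrt6}.
\]
Wick's theorem gives $\E|P|^2=1$ and $\E P^2=t^3$, and it bounds $\E|P|^4$ uniformly in $t$. Thus $\E(\mathrm{Im}\,P)^2=(1-t^3)/2\le3/(2L_0)$. By (\ref{sandwich}),
\begin{equation}
\N(\psi)\le\E(h-1)^2\le8b^2\,\E(\mathrm{Im}\,P)^2+Cb^4\le Cb^2/L_0 .
\end{equation}

To bound $\eps$ we may omit $\hat S$. The first four Fock amplitudes of a pure Gaussian state are proportional to $1$, $u$, $(u^2+v)/\sqrt2$ and $(u^3+3uv)/\sqrt6$, for some complex $u$ and $v$. Suppose such a unit vector lies within distance $b/2$ of $\psi$. For small $b$ this forces $u,v=O(b)$. Its amplitude on $|3\rangle$ is then $O(b^2)$, which contradicts the assumed distance. Hence $\eps\ge b^2/8$ for all $b$ below an absolute constant, and (\ref{sharp}) follows.

\subsection{One photon in an unknown mode}

Let $|k_j\rangle$ denote the state with $k$ photons in mode $j$ and none in the others. The state
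\begin{equation}
\rho=\frac1n\sum_{j=1}^n|1_j\rangle\langle1_j|
\end{equation}
has rank $n$ and $L=1+1/n$. Its $Q$ function is $|\alpha|^2/n$ times that of the vacuum, so (\ref{sandwich}) gives $\N(\rho)=\N_*(\rho)\le1/n$.

Its photon number parity is $-1$. Every Gaussian state has positive mean parity, because the mean parity is proportional to the Wigner function at the origin. Hence $\frac12\|\rho-\tau\|_1\ge\frac12$ for every Gaussian state $\tau$, pure or mixed. Without a restriction on the rank, no mode-independent form of faithfulness in trace distance is possible.

\section{Comparison with other results}

\subsection{Measure based on quantum relative entropy}

The measure $\delta(\rho)=S(\rho\|\rho_G)$ of Ref.\,\cite{genoni08} satisfies $\delta\ge\frac12\|\rho-\rho_G\|_1^2$ by Pinsker's inequality. Measurement cannot increase relative entropy, so $\N\le\delta$, and this bound does not pass to $\N$. Theorem \ref{thm1} determines how much distinguishability must survive heterodyne detection.

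Ivan, Kumar and Simon found that $\delta$ and the Hilbert--Schmidt measure violate the shape criterion on photon-added thermal states. Theorem \ref{thm2} shows that every continuous faithful measure which is invariant under Gaussian unitaries violates it on some state.

\subsection{Measure based on a single quadrature}

Park {\em et al.}\,\cite{park} take the largest negentropy of a quadrature distribution. Their measure is faithful and does not increase under Gaussian channels. However, it admits no analogue of Theorem \ref{thm1}, even for pure states.

Consider $|\psi\rangle=n^{-1/2}\sum_j|3_j\rangle$, for which $V=\frac12+\frac3n$. The entropies of any quadrature and its conjugate sum to at least $\log\pi e$\,\cite{bbm}. Their two negentropies therefore sum to at most $\log(1+6/n)$, and the quadrature measure tends to zero as $n\to\infty$. But $\psi$ has odd parity, so $\eps\ge\frac12$. Since $L\le4$, Theorem \ref{thm1} gives $\N(\psi)\ge c_1/8$ for every $n$.

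\subsection{Stability theorems and Gaussianity tests}

Recovering a pure state from its $Q$ function is known as Gabor phase retrieval. Grohs and Rathmair\,\cite{grohs} proved stability estimates which involve derivatives of the data. The result closest to ours is that of Bertolini {\em et al.}\,\cite{bertolini}; see also Ref.\,\cite{bortolotto}. It bounds the distance, up to a phase, between a vector $\psi$ and a fixed finite combination $\phi$ of Fock states by a constant times $d(\psi,\phi)$. The constant is allowed to depend on $\phi$ and on $n$.

That theorem covers non-Gaussian references and Hermite windows, which we do not treat. It does not cover mixed states, or the mixed reference $\rho_G$ which occurs in $\N$. Inequality (\ref{hell}) allows both, and it gives the optimal exponent for each rank together with the optimal dependence on squeezing. The stability theorem of Frank, Nicola and Tilli\,\cite{frank} concerns the minimum of the Wehrl entropy, whereas Theorem \ref{thm1} concerns its maximum at fixed second moments.

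Pure Gaussian states can be tested with a number of copies independent of $n$\,\cite{rad,briet,iyer}. Those tests measure several copies jointly. Theorem \ref{thm1} is not a test for an unknown state, but it gives a single-copy statement for known alternatives. After $k$ heterodyne measurements, the likelihood ratio test between $\rho$ and a Gaussian state $\tau$ errs with probability at most $(1-d^2/2)^k$. So $C_r[L(\tau)/\eps(\rho)]^{a_r}$ measurements suffice for error probability $\frac13$, however many modes there are.

\section{Concluding remarks}

For each finite rank, we have found the optimal power law by which the Wehrl non-Gaussianity controls the infidelity with a pure Gaussian state. The number of modes plays no part in it. The covariance matrix enters only through its largest eigenvalue, and this dependence disappears for the measure $\N_*$.

Ivan, Kumar and Simon observed that the transformations which preserve the shape of the $Q$ function differ from those which preserve Gaussianity. Theorem \ref{thm2} shows that a continuous faithful measure cannot be invariant under both dilation and squeezing. The measure $\N$ keeps the first invariance. The measure $\N_*$ keeps the second, and it keeps the first on balanced states.

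We have not determined the best constants $c_r$, or how fast they must decrease with $r$. The values which could be extracted from our proof are very small, and better ones would be needed before the bounds could be applied to experimental data.

\end{document}
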